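\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\cu}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Topological recursion for Wigner and block band matrices}
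\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the large $N$ expansion of Hermitian Wigner matrices and block band matrices, with non-Gaussian entries, satisfies the abstract loop equations and the blobbed topological recursion to all orders. For real symmetric matrices we prove the corresponding $\beta=1$ recursion. For Wigner matrices all correlators are rational and the blobs are polynomials of explicitly bounded degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about self-adjoint random matrices with independent entries. Fix $\beta\in\{1,2\}$ and $r\geq 1$, and let $N$ run through the multiples of $r$. Cut $[N]=\{1,\dots,N\}$ into $r$ consecutive intervals of equal length, and call the number $\alpha(i)\in[r]$ of the interval containing $i$ the \emph{type} of $i$. The matrix $H=(h_{ij}/\sqrt N)_{i,j\in[N]}$ is real symmetric for $\beta=1$ and complex Hermitian for $\beta=2$, and we assume that
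\begin{itemize}
\item the $h_{ij}$ with $i\leq j$ are independent and centred, with finite moments of all orders, and the law of $h_{ij}$ depends only on $\alpha(i)$, $\alpha(j)$ and on whether $i=j$;
\item if $\beta=2$, then $\E h_{ij}^2=0$ for $i\neq j$;
\item the $r\times r$ matrix $S$ given by $S_{\alpha(i)\alpha(j)}=\frac1r\E|h_{ij}|^2$, $i\neq j$, is stochastic, and $\theta:=\|S-J\|^{1/2}<1$. Here all entries of $J$ equal $\frac1r$, and $\|\cdot\|$ is the operator norm.
\end{itemize}
For $r=1$ these are the Wigner matrices, and $\theta=0$. Larger $r$ covers, for instance, block band matrices modelled on any finite regular graph that is connected and not bipartite. We write $G$ for the GOE or GUE matrix, normalized by
\[
\E\, G_{ij}G_{kl}=\tfrac1N\big(\delta_{il}\delta_{jk}+(\tfrac2\beta-1)\delta_{ik}\delta_{jl}\big).
\]

Let $x(z)=z+1/z$, $x_a=x(z_a)$, and define the Chebyshev polynomials by $T_l(x(z))=z^l+z^{-l}$. The joint cumulants $\kappa$ of traces of polynomials in $H$ are collected in the differentials
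\begin{equation}\label{eq:omega}
\omega_n=\sum_{l_1,\dots,l_n\geq1}\kappa\big(\tr T_{l_1}(H),\dots,\tr T_{l_n}(H)\big)\prod_{a=1}^n\frac{dz_a}{z_a^{l_a+1}}
+\delta_{n,1}N\frac{dz_1}{z_1}+\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.
\end{equation}
Apart from the last term, this is the cumulant of the forms $\tr(x_a-H)^{-1}dx_a$. Every cumulant in \eqref{eq:omega} is a Laurent polynomial in $\eps:=N^{-1/2}$. We can therefore write $\omega_n=\sum_j\eps^j\omega_n^{[j]}$, and the series $\omega_n^{[j]}$ determine all moments of the spectrum exactly, for every $N$.

For the GUE, the $\omega_n^{[4g-4+2n]}$ are computed by the topological recursion \cite{Eyn04,EO07}. For unitarily invariant models with several traces in the potential one has the blobbed topological recursion \cite{Bor14,BS17}. Both are consequences of the \emph{abstract loop equations} \cite{BEO15}. These say that each coefficient in $\eps$ continues to a neighbourhood of the branch points $z=\pm1$, that
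\begin{equation}\label{eq:lin}
\omega_{n+1}(z,z_{[n]})+\omega_{n+1}(1/z,z_{[n]})
\end{equation}
is holomorphic there, and that
\begin{equation}\label{eq:quad}
\omega_{n+2}(z,1/z,z_{[n]})+\sum_{I_1\sqcup I_2=[n]}\omega_{|I_1|+1}(z,z_{I_1})\,\omega_{|I_2|+1}(1/z,z_{I_2})
\end{equation}
has a double zero there. The usual derivation integrates by parts in the eigenvalues. It is not available for matrices with independent non-Gaussian entries, whose eigenvalues need not even have a density.

\begin{question}\label{q:main}
Do Hermitian matrices with independent entries satisfy the abstract loop equations to all orders? Is their expansion, and that of real symmetric matrices, computed by a recursion on the curve $x=z+1/z$?
\end{question}

We do not know a place where this is stated as a conjecture, nor one where it is answered. The first terms of the expansion are classical. The covariance $\omega_2^{[0]}$ and the correction $\omega_1^{[0]}$ to the semicircle law go back to \cite{KKP96}; see also \cite{BY05,EM16}, and \cite{AZ06} for band matrices. Further corrections to the covariance on mesoscopic scales are obtained in \cite{HK20}, by an expansion in products of entries of the resolvent. Leading terms of higher cumulants of complex Wigner matrices are studied in \cite{MM24}, and the leading behaviour of traces of high degree is known to be universal \cite{Sos99,FS10}.

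We answer Question~\ref{q:main} for the matrices described above. More precisely, we prove that
\begin{itemize}
\item for $\beta=1,2$, the traces of $H$ have exactly the cumulants of the $\beta$-ensemble with potential $Nx^2/2-V(x)$, where $V$ is a formal random function; for Wigner matrices $V$ is a polynomial at each order in $\eps$ (Theorem~\ref{thm:potential});
\item for $\beta=1,2$, the correlators are computed from the cumulants of $V$ by a closed recursion; they continue to $|z_a|>\theta$, and are rational for Wigner matrices (Theorem~\ref{thm:recursion});
\item for $\beta=2$, the abstract loop equations and the blobbed topological recursion hold, and the blobs are the cumulants of $V$ (Theorem~\ref{thm:btr}).
\end{itemize}
For Wigner matrices, each order of the expansion is thus determined, for traces of all degrees, by finitely many numbers, and these are given by finite sums. Our statements concern the exact cumulants of polynomial test functions. We do not give remainder estimates for other test functions.

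The proof starts by removing a Gaussian matrix from $H$. If $G$ is independent of $H$, then averaging over $G$ shows that the traces of the non-Hermitian matrix $H+\ii G$ carry the same information as those of $H$. The matrix $H+\ii G$ is nilpotent in a formal sense: at each order in $\eps$, the cumulants of $\tr(H+\ii G)^k$ decay exponentially in $k$, and vanish for large $k$ when $r=1$. We show that every system of cumulants with this property comes from a unique random potential. It then remains to average the loop equation of the $\beta$-ensemble over the potential, and to separate its even and odd parts under $z\mapsto1/z$.

Several of these steps have precedents. Splitting off a Gaussian summand is the idea of \cite{Joh01}, and random corrections to the equation for the resolvent appear for sparse matrices in \cite{HLY20}. The use of Chebyshev polynomials to remove leaves is as in \cite{FS10}, and the reduction to finitely many schemes is as in \cite{CMS09,FS10}. The gluings in Lemma~\ref{lem:gauss} are relatives of the fully simple maps of \cite{BGF20}. For $\beta=2$, the relations between moments and higher order free cumulants \cite{BCGLS} and the $x$--$y$ swap \cite{ABDKS} are another source of loop equations, which we do not use.

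\subsection{Organization of the paper}
Section~\ref{sec:gluings} estimates the cumulants of $H+\ii G$. Section~\ref{sec:potential} constructs the random potential. Section~\ref{sec:loop} derives the recursion for both values of $\beta$ and computes the second correction to the semicircle law. Section~\ref{sec:btr} treats the Hermitian case.

\section{Cumulants and gluings of polygons}\label{sec:gluings}

For a list $k=(k_1,\dots,k_n)$ of positive integers we put $|k|=k_1+\dots+k_n$. We use two algebraic identities for cumulants.
\begin{itemize}
\item The \emph{product formula} \cite{LS59}. The joint cumulant of $n$ products is the sum, over the partitions of the set of all factors that connect the $n$ products, of the product of the cumulants of the blocks.
\item The \emph{conditioning formula} \cite{Bri69}. One has $\kappa(X_1,\dots,X_n)=\sum_P\kappa\big(\kappa(X_B\mid v):B\in P\big)$, where $P$ runs over the partitions of $[n]$ and $\kappa(\,\cdot\mid v)$ is the conditional cumulant.
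\end{itemize}

\subsection{Pruned gluings}

Take $n$ oriented polygons with $k_1,\dots,k_n$ sides, each with a marked corner.

\begin{definition}
A \emph{gluing} is a partition of the sides into blocks, called \emph{edges}, which connects the polygons, and in which each edge is of one of the following kinds.
\begin{itemize}
\item An \emph{ordinary} edge consists of two sides identified with each other. For $\beta=2$ they must have opposite orientations.
\item A \emph{special} edge consists either of $m\geq3$ sides identified with each other, with any orientations, or of $m\geq2$ sides all of whose endpoints are identified.
\end{itemize}
The classes of identified corners are the \emph{vertices}. The gluing is \emph{pruned} if no vertex of degree one lies on an ordinary edge.
\end{definition}

The vertices and edges form a connected graph, and each polygon is a closed walk on it. Let $\nu$ be the number of vertices, $b$ the first Betti number, and $m_e$ the number of sides in the edge $e$. The \emph{excess} of the gluing is
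\begin{equation}\label{eq:excess}
\ex=|k|-2\nu=\sum_e(m_e-2)+2b-2 .
\end{equation}

\begin{lemma}\label{lem:schemes}
A pruned gluing has $\ex\geq0$. For each $j$ there is a finite set of gluings from which all pruned gluings with $\ex\leq j$ are obtained by subdividing ordinary edges and moving the marked corners. In particular, these gluings have a bounded number of polygons, and for given $k$ their number is bounded by a polynomial in $|k|$.
\end{lemma}

\begin{proof}
If $b\geq1$, then $\ex\geq 0$ by \eqref{eq:excess}. If $b=0$, the graph is a tree, so it has a leaf, and the edge $e$ at this leaf is special. Closed walks cross an edge of a tree an even number of times. Hence $m_e\geq4$ and $\ex\geq0$.

Suppose that $\ex\leq j$. Then \eqref{eq:excess} bounds $b$, all $m_e$, and the number of edges with $m_e\geq3$. The other special edges are loops, so there are at most $b$ of them. Thus the number of leaves is bounded, and therefore so is the total degree of the vertices of degree at least three.

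Call a vertex \emph{inner} if it has degree two and lies on two distinct ordinary edges. It consists of two corners. Each of them lies between a side of the first edge and a side of the second, because a corner between the two sides of one of these edges would be a vertex by itself. We may therefore erase the inner vertex and merge the sides in pairs. This gives a pruned gluing with the same excess. When no inner vertex is left, the number of sides is bounded in terms of $j$.
\end{proof}

\subsection{Removing the Gaussian part}

\begin{definition}
Let $c(k)=\sum_{j\geq0}\eps^jc_j(k)$ be a symmetric family indexed by the non-empty lists $k$. We call it \emph{tame} if, for each $j$, the coefficient $c_j(k)$ vanishes for all sufficiently long lists, and $c_j(k)=O(\rho^{|k|})$ for every $\rho\in(\theta,1)$. We call it \emph{finite} if $c_j(k)=0$ whenever $|k|>3j+4$.
\end{definition}

\begin{proposition}\label{prop:nilpotent}
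Let $A=H+\ii G$, with $G$ independent of $H$. The family
\[
c_H(k)=\kappa(\tr A^{k_1},\dots,\tr A^{k_n})
\]
is tame. If $r=1$, it is finite.
\end{proposition}

\begin{proof}
Write each trace as a sum over the labellings of the corners of a polygon by $[N]$, and apply the product formula. A cumulant of entries of $A$ vanishes unless there are at least two entries and they all have the same unordered pair of indices. The covariance is
\[
\kappa(A_{ij},A_{kl})=\frac rN(S-J)_{\alpha(i)\alpha(j)}\big(\delta_{il}\delta_{jk}+(\tfrac2\beta-1)\delta_{ik}\delta_{jl}\big)
+\frac{\mathbf 1_{i=j=k=l}}N\big(\E h_{ii}^2-\tfrac{2r}\beta S_{\alpha(i)\alpha(i)}\big).
\]
Hence $c_H(k)$ is a sum over gluings and over all labellings of their vertices. An ordinary edge with end labels $i,j$ has weight $\frac rN(S-J)_{\alpha(i)\alpha(j)}$. A special edge $e$ has weight $\eps^{m_e}$ times a function of the types and the relative order of its end labels. For special edges of the first kind we take this function to be zero when the labels are equal, since that case is counted by the second kind.

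The rows of $S-J$ sum to zero. Summing over the label of a leaf shows that only pruned gluings contribute. Summing over the inner labels of a chain of $t$ ordinary edges gives $\frac rN((S-J)^t)_{\alpha(i)\alpha(j)}$, of modulus at most $\frac rN\theta^{2t}$. The remaining labels are summed by fixing their types and relative order, which produces products of binomial coefficients $\binom{N/r}{\cdot}$. So a pruned gluing contributes $\eps^{\ex}$ times a polynomial in $\eps^2$.

For $\ex\leq j$, Lemma~\ref{lem:schemes} shows that boundedly many vertices remain and that all but boundedly many sides lie in chains. The coefficients of the polynomial are therefore $O(\rho^{|k|})$ for every $\rho\in(\theta,1)$. The same lemma bounds the number of gluings and the length of $k$, so $c_H$ is tame.

If $r=1$, ordinary edges have weight zero. Let $e$ be the number of edges that are not loops. If they form a tree, each has at least four sides, so $|k|\geq4(\nu-1)$ and $\ex\geq|k|/2-2$. Otherwise $\nu\leq e\leq|k|/3$ and $\ex\geq|k|/3$. In both cases $|k|\leq3\ex+4$.
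\end{proof}

We need the analogous computation for $G$ itself, with additional Chebyshev traces. Let $G'$ be an independent copy of $G$. For lists $k$ and $l$ of lengths $n,m\geq 0$, not both empty, put
\[
g(k;l)=\kappa\big(\tr(G+\ii G')^{k_1},\dots,\tr(G+\ii G')^{k_n},\tr T_{l_1}(G),\dots,\tr T_{l_m}(G)\big).
\]

\begin{lemma}\label{lem:gauss}
We have $g(\emptyset;2)=-N+\frac2\beta-1$. In all other cases $g(k;l)$ is a polynomial in $\eps^2$, and
\begin{enumerate}
\item $g(k;l)=O(\eps^{2(n+m-2)})$, and each coefficient in $\eps$ is bounded by a polynomial in $|l|$;
\item $g(k;l)=0$ if $|l|<|k|$;
\item for $n=m=1$, $g(k;l)=\frac2\beta k\,\delta_{kl}+O(\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first value is immediate. The entries of $G+\ii G'$ have zero covariance with each other, and their covariance with the entries of $G$ is that of $G$. Suppose first that each $T_{l_a}$ is replaced by the monomial $x^{l_a}$. By Wick's formula the cumulant is then the sum of $\eps^{\ex}$ over the gluings of the $n+m$ polygons in which all edges are ordinary and no edge has both its sides among the first $n$ polygons.

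We have $T_1=x$ and, for $l\geq2$,
\[
T_l(x)=\sum_D(-1)^{|D|}x^{l-2|D|},
\]
where $D$ runs over the sets of corners of an $l$-gon no two of which lie on a common side. A leaf is a corner whose two sides are folded together, and deleting these sides does not change the excess. Two leaves lie on a common side only for a single folded $2$-gon, which is the excluded case. The first $n$ polygons have no leaves. By inclusion and exclusion, $g(k;l)$ is therefore the same sum restricted to pruned gluings.

Every side of the first $n$ polygons is glued to a side of the others, which gives (2). The gluing is a closed connected surface, and $\ex=2(n+m-\chi)$, where $\chi\leq2$ is its Euler characteristic. Together with (2) and Lemma~\ref{lem:schemes}, this gives (1). For $n=m=1$, a pruned gluing of excess zero is a cycle around which each polygon runs once. Then $k=l$, and there are $k$ rotations and $2/\beta$ allowed orientations.
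\end{proof}

\section{The random potential}\label{sec:potential}

Let $\K=\C((\eps))$. A \emph{law} on a commutative $\K$-algebra is a $\K$-linear functional sending $1$ to $1$. No positivity is required. A law on a polynomial ring is the same thing as a symmetric family of cumulants of the generators, and the product and conditioning formulas remain valid.

Put $\Lambda=\K[p_1,p_2,\dots]$, where $p_k$ stands for $\tr M^k$. The matrix $H$ defines a law $\E_H$ on $\Lambda$. Introduce indeterminates $v_1,v_2,\dots$ and set
\[
V(x)=\sum_{l\geq1}v_lT_l(x),\qquad
\E_v[F]=\frac{\E\big[F(G)\,e^{\frac\beta2\tr V(G)}\big]}{\E\big[e^{\frac\beta2\tr V(G)}\big]}\quad(F\in\Lambda),
\]
as a formal power series in $v$. This is the $\beta$-ensemble with potential $Nx^2/2-V(x)$. Its cumulants are
\begin{equation}\label{eq:tilt}
\kappa_v(F_1,\dots,F_n)=\sum_{m\geq0}\frac{(\beta/2)^m}{m!}\,
\kappa\big(F_1(G),\dots,F_n(G),\underbrace{\tr V(G),\dots,\tr V(G)}_{m}\big).
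\end{equation}

Let $\mathcal S$ be the algebra of Laurent series in $\eps$ in which each coefficient is a series in $v$ of bounded degree, whose coefficient of $v_{l_1}\cdots v_{l_m}$ grows at most polynomially in $|l|$. By Lemma~\ref{lem:gauss} with $n=0$, the cumulants \eqref{eq:tilt} of Chebyshev traces lie in $\mathcal S$. Hence so does every $\E_v[F]$.

We call a law $\mu$ on $\K[v_1,v_2,\dots]$ tame, or finite, if its family of cumulants $c_\mu(l)=\kappa(v_{l_1},\dots,v_{l_m})$ is. A tame law extends to $\mathcal S$ term by term, because the sums converge absolutely at each order in $\eps$.

\begin{theorem}\label{thm:potential}
There is a unique tame law $\mu$ such that
\begin{equation}\label{eq:mixture}
\E_H[F]=\mu\big(\E_v[F]\big)\qquad\text{for all }F\in\Lambda .
\end{equation}
If $r=1$, then $\mu$ is finite.
\end{theorem}

\begin{proof}
By Wick's formula, $F^\flat(M)=\E\,F(M+\ii G')$ defines a $\K$-linear map $\Lambda\to\Lambda$. For $\deg p_k=k$, the difference $F^\flat-F$ has lower degree than $F$, so this map is invertible. It is therefore equivalent to impose \eqref{eq:mixture} on all $F^\flat$.

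The law $F\mapsto\E_H[F^\flat]$ has cumulants $c_H(k)$. The law $F\mapsto\E_v[F^\flat]$ has cumulants
\[
\sum_{m\geq1}\frac{(\beta/2)^m}{m!}\sum_{l_1,\dots,l_m}g(k;l)\,v_{l_1}\cdots v_{l_m}.
\]
We average over $\mu$ using the conditioning formula and then the product formula. Equation \eqref{eq:mixture} becomes
\begin{equation}\label{eq:system}
c_H(k)=\sum_P\ \sum_{(l_B)_{B\in P}}\ \prod_{B\in P}\frac{(\beta/2)^{m_B}}{m_B!}\,g(k_B;l_B)\ \sum_Q\ \prod_{C\in Q}c_\mu(l_C).
\end{equation}
Here $P$ is a partition of $[n]$, each $l_B$ is a list of length $m_B\geq1$, and $Q$ is a partition of the concatenation $l$ of these lists that connects them.

For a term of \eqref{eq:system}, put $s=\sum_B(|B|+m_B-2)\geq0$. By Lemma~\ref{lem:gauss} and the connectivity condition, a non-zero term satisfies
\begin{equation}\label{eq:three}
\prod_Bg(k_B;l_B)=O(\eps^{2s}),\qquad |l|\geq|k|,\qquad |Q|\leq1+\sum_B(m_B-1)\leq1+s .
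\end{equation}
If $s=0$, then all $|B|=m_B=1$ and $Q$ has a single block. By Lemma~\ref{lem:gauss}(3), the coefficient of $\eps^j$ in \eqref{eq:system} thus reads
\begin{equation}\label{eq:triangular}
c_{H,j}(k)=k_1\cdots k_n\,c_{\mu,j}(k)+\Psi_j(k),
\end{equation}
where $\Psi_j$ involves only the $c_{\mu,j'}$ with $j'\leq j-2$. This proves uniqueness. It also defines $c_{\mu,j}$ inductively, and by Proposition~\ref{prop:nilpotent} we only need to show that $\Psi_j$ satisfies the required bounds.

In a term of $\Psi_j$ we have $s\leq j/2$, so $|Q|$ is bounded. By induction the blocks of $Q$ have bounded size. Hence the length of $l$ is bounded, and so are $|P|$ and $n\leq s+|P|$. For $\theta<\rho'<\rho<1$ we obtain
\[
|\Psi_j(k)|\leq C\sum_{L\geq|k|}L^C\rho'^{\,L}=O(\rho^{|k|}),
\]
with $C$ independent of $k$. So $\mu$ is tame.

Let $r=1$, and let $j_C$ be the order in $\eps$ taken from the block $C$. Then $\sum_Cj_C\leq j-2s$. By induction and \eqref{eq:three},
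\[
|k|\leq|l|\leq\sum_{C\in Q}(3j_C+4)\leq3(j-2s)+4(1+s)\leq3j+4 .
\]
So $\mu$ is finite.
\end{proof}

\begin{remark}\label{rem:orderzero}
For $r=1$ all sums in \eqref{eq:triangular} are finite, so it is an algorithm for $\mu$. Put
\[
\delta=\E h_{11}^2-\tfrac2\beta,\qquad \kappa_4=\E|h_{12}|^4-1-\tfrac2\beta .
\]
The contributing gluings of excess zero have a single edge, either a loop with two sides or a segment with four. They give $c_{H,0}(2)=c_{H,0}(1,1)=\delta$, $c_{H,0}(4)=\kappa_4$ and $c_{H,0}(2,2)=2\kappa_4$. Thus, at order zero, the only cumulants of $\mu$ that can be non-zero are
\[
c_{\mu,0}(2)=\tfrac\delta2,\qquad c_{\mu,0}(4)=\tfrac{\kappa_4}4,\qquad c_{\mu,0}(1,1)=\delta,\qquad c_{\mu,0}(2,2)=\tfrac{\kappa_4}2 .
\]
The variances may be negative, which is why we work with formal laws.
\end{remark}

\section{Correlators and loop equations}\label{sec:loop}

\subsection{Correlators}

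From now on $\mu$ is the law of Theorem~\ref{thm:potential}. We give the traces and the potential the joint law $F\cdot f(v)\mapsto\mu(f\,\E_v[F])$, and denote its cumulants by $\cu{\cdots}$. Let
\[
R(z)=\tr\frac1{x(z)-M},\qquad
\hR(z)=R(z)-\frac Nz=\frac1{z-1/z}\sum_{l\geq1}\big(\tr T_l(M)+N\delta_{l,2}\big)z^{-l}.
\]
Let $\mathcal E$ be the image of the annulus $\theta<|z|<1/\theta$ under $x$. It is the interior of an ellipse around $[-2,2]$, or all of $\C$ if $\theta=0$.

\begin{definition}
An \emph{insertion} is one of the series $\hR(z_a)$ or $V'(u_b)$, where $z_a$ and $u_b$ are variables. A \emph{correlator} is the cumulant $\cu I$ of a list $I$ of insertions, and $\cu I^{[j]}$ is its coefficient of $\eps^j$.
\end{definition}

By Theorem~\ref{thm:potential}, the correlators with no insertion $V'$ are those of $H$. The correlators with no insertion $\hR$ are given by $\mu$.

\begin{lemma}\label{lem:convergence}
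Correlators contain only non-negative powers of $\eps$. Their coefficients are holomorphic for $1<|z_a|\leq\infty$ and $u_b\in\mathcal E$. If $r=1$, then $\cu{v_l,I}^{[j]}=0$ for $l>3j+4$.
\end{lemma}

\begin{proof}
Expand $\cu{\tr T_{k_1},\dots,\tr T_{k_n},v_{l_1},\dots,v_{l_m}}$ by the conditioning formula, by \eqref{eq:tilt} and by the product formula. The result is a sum of products of factors $g(\emptyset;\cdot)$ and $c_\mu(\cdot)$. The term $-N$ of $g(\emptyset;2)$ is a constant, so it only enters $\cu{\tr T_2}$, and it is subtracted in $\hR$.

At a given order in $\eps$ each product has boundedly many factors and summation indices. The factors $g$ grow polynomially. Each $l_b$ and each summation index is an argument of some $c_\mu$. So the coefficient is $O(|k|^C\rho^{|l|})$ for every $\rho\in(\theta,1)$, which gives the convergence. The last statement holds because $\mu$ is finite.
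\end{proof}

\subsection{The recursion}

For a Laurent series $f=\sum_lf_lz^l$ that converges for $1<|z|<1/\theta$, put
\begin{equation}\label{eq:minus}
[f]_-=\sum_{l\geq1}(f_{-l}-f_l)z^{-l}=f-\Big(f_0+\sum_{l\geq1}f_lT_l(x)\Big).
\end{equation}
The term subtracted is a holomorphic function of $x\in\mathcal E$. For a list $I$ of insertions, and with $x=x(z)$, define
\begin{equation}\label{eq:Q}
\begin{split}
\Q(z,I)={}&\Big\langle \hR(z)^2+V'(x)R(z)+\big(1-\tfrac2\beta\big)\partial_xR(z),\ I\Big\rangle\\
&+\frac2\beta\sum_{\hR(z_a)\in I}\partial_{x_a}\Big\langle\frac{R(z)-R(z_a)}{x-x_a},\ I\setminus\hR(z_a)\Big\rangle .
\end{split}
\end{equation}
This is an expression in correlators, since
\[
\cu{XY,I}=\cu{X,Y,I}+\sum_{I_1\sqcup I_2=I}\cu{X,I_1}\cu{Y,I_2}.
\]

\begin{theorem}\label{thm:recursion}
Let $\beta\in\{1,2\}$. For every list $I$ of insertions and every $j\geq0$,
\begin{equation}\label{eq:rec}
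\cu{\hR(z),I}^{[j]}=\frac{\big[\Q^{[j-2]}(z,I)\big]_-}{z-1/z}.
\end{equation}
This recursion determines all correlators from $\mu$. Their coefficients extend meromorphically to $|z_a|>\theta$, $u_b\in\mathcal E$, with poles only at $z_a=\pm1$ and $z_az_{a'}=1$. If $r=1$, they are rational in the $z_a$ and polynomial in the $u_b$, and their only other poles are at $z_a=0$.
\end{theorem}

\begin{proof}
We start from the loop equation of the $\beta$-ensemble; see \cite{CE06,BG13}. The eigenvalue density for $\E_v$ is proportional to $\prod_{i<i'}|\lambda_i-\lambda_{i'}|^\beta\prod_ie^{-\frac\beta2(N\lambda_i^2/2-V(\lambda_i))}$. Integrate by parts along $\sum_i(x-\lambda_i)^{-1}\partial_{\lambda_i}$, coefficientwise in $1/x$ and in $v$. For $F\in\Lambda$ this gives
\[
\E_v\Big[\Big(R^2+\big(1-\tfrac2\beta\big)\partial_xR-NxR+N^2+\tr\frac{V'(M)}{x-M}\Big)F+\frac2\beta D_xF\Big]=0,
\]
where $D_x$ is the derivation with $D_x\tr f(M)=\tr\frac{f'(M)}{x-M}$. We have
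\begin{gather*}
R^2-NxR+N^2=\hR^2-N(z-1/z)\hR,\\
D_xR(z_a)=\partial_{x_a}\frac{R(z)-R(z_a)}{x-x_a},\qquad
\tr\frac{T_l'(M)}{x-M}=\big[T_l'(x)R(z)\big]_- .
\end{gather*}
Multiply the loop equation by a polynomial in $v$ and apply $\mu$. This is allowed because each coefficient in $1/x$ lies in $\mathcal S$. The equation then holds for the joint law, with $D_xv_l=0$. Take for $F$ the exponential of a formal linear combination of insertions, divide by its expectation, and extract the multilinear term. By Lemma~\ref{lem:convergence}, the sum over $l$ converges locally uniformly for $1<|z|<1/\theta$, so it commutes with $[\,\cdot\,]_-$. The remaining terms of $\Q$ are holomorphic for $|z|>1$ and vanish at infinity, so $[\,\cdot\,]_-$ fixes them. We obtain
\begin{equation}\label{eq:loop}
N(z-1/z)\cu{\hR(z),I}=[\Q(z,I)]_-,
\end{equation}
which is \eqref{eq:rec}.

All correlators in $\Q^{[j-2]}$ have order at most $j-2$, except in the term $z^{-1}\cu{V'(x),I}^{[j]}$. That term has one insertion $\hR$ fewer than the left-hand side of \eqref{eq:rec}. We may therefore argue by induction on $j$, and for fixed $j$ on the number of insertions $\hR$.

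Call a function \emph{admissible} if it becomes holomorphic on the stated domain after multiplication by a power of $\prod_{a\leq a'}(1-z_a^{-1}z_{a'}^{-1})$. We have
\[
\partial_x=(1-z^{-2})^{-1}\partial_z,\qquad x-x_a=(z-z_a)(1-z^{-1}z_a^{-1}).
\]
Hence products, restrictions to diagonals, derivatives and the divided differences in \eqref{eq:Q} preserve admissibility. By induction, $\Q^{[j-2]}$ is admissible for $\theta<|z|<1/\theta$.

Fix $\varrho\in(1,1/\theta)$ and let all $|z_a|>1/\varrho$. Then $\Q^{[j-2]}$ has no pole in $\varrho\leq|z|<1/\theta$. Its Laurent coefficients in this annulus are admissible in the other variables, with a common denominator, and they continue the coefficients used in \eqref{eq:minus}. The first expression in \eqref{eq:minus} now continues $[\Q^{[j-2]}]_-$ to $|z|\geq\varrho$, and the second continues it to $\theta<|z|<1/\theta$. Letting $\varrho\to1/\theta$ completes the induction.

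If $r=1$, each coefficient in $\eps$ involves only finitely many $v_l$, by Lemma~\ref{lem:convergence}. The term subtracted in \eqref{eq:minus} is then a polynomial in $x$, and the same induction gives rationality.
\end{proof}

\subsection{Example: the second correction to the semicircle law}

Let $r=1$, and take $\delta$ and $\kappa_4$ from Remark~\ref{rem:orderzero}.

\begin{proposition}
Fix $k\geq6$. For $\beta=2$,
\[
\E\tr T_{2k}(H)=\frac1N\Big[\tbinom{k+1}3+\big(\delta+2\kappa_4+(\delta+\kappa_4)^2\big)k\Big]+O(N^{-3/2}),
\]
and for $\beta=1$,
\[
\E\tr T_{2k}(H)=1+\frac1N\Big[5\tbinom{k+1}3+2\tbinom k3+2(\delta+\kappa_4)k^2+\big(\kappa_4+(\delta+\kappa_4)^2\big)k\Big]+O(N^{-3/2}).
\]
\end{proposition}

\begin{proof}
Put $\gamma=\frac2\beta-1\in\{0,1\}$, $w=z-1/z$ and $a(z)=\sum_llv_lz^{-l}$. Then $V'(x)=(a(1/z)-a(z))/w$ and $[V'(x)/z]_-=a(z)$. We need the coefficient of $z^{-2k}$ in $w\cu{\hR(z)}$.

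At order zero, \eqref{eq:rec} gives
\[
\cu{\hR}=\frac{\cu a}w+\frac\gamma{zw^2},\qquad
\cu{\hR,V'}=\frac{\cu{a,V'}}w,\qquad
\cu{\hR,\hR}=\frac{\cu{a,a}}{w^2}+\frac{1+\gamma}{w^4},
\]
with all insertions at the same point. At order one, $w\cu{\hR}=\cu a$ has degree at most $7$ in $1/z$.

For order two we compute $\Q^{[0]}(z,\emptyset)$ modulo Laurent polynomials with exponents in $[-10,10]$. This removes the term $z^{-1}\cu{V'}^{[2]}$. We find
\[
\Q^{[0]}\equiv\frac{1+\gamma(4+2z^{-2})}{w^4}+\frac{\cu{a(z)a(1/z)}^{[0]}}{w^2}
+\gamma\Big(\frac{U}{zw^3}-\partial_x\frac U{2w}\Big),
\qquad U=\cu{a(z)+a(1/z)}^{[0]}.
\]
By Remark~\ref{rem:orderzero},
\begin{align*}
\cu{a(z)a(1/z)}^{[0]}&=\delta+2\kappa_4+(\delta+\kappa_4)^2+\delta\kappa_4w^2,\\
U&=2(\delta+\kappa_4)+(\delta+4\kappa_4)w^2+\kappa_4w^4 .
\end{align*}
Using $\partial_xw=x/w$ and $1/z=(x-w)/2$, the last bracket in $\Q^{[0]}$ is congruent to $(\delta+\kappa_4)(2x/w^3-1/w^2)$. The coefficients of $z^{-2k}$ in $1/(zw)$, $1/w^2$, $x/w^3$ and $1/w^4$ are $1$, $k$, $k^2$ and $\binom{k+1}3$, respectively. This gives both formulas.
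\end{proof}

\section{Topological recursion for Hermitian matrices}\label{sec:btr}

In this section $\beta=2$. Put $\chi(x,I)=(x-x_a)^{-2}$ if $I$ consists of the single insertion $\hR(z_a)$, and $\chi(x,I)=0$ otherwise. Define
\[
\omega(z,I)=\big(\cu{R(z),I}+\chi(x,I)\big)\,dx\,dx_I,\qquad dx_I=\prod_{\hR(z_a)\in I}dx_a .
\]
We write $\omega(z,z',I)$ when $\hR(z')$ is added to $I$, and we also allow the coefficients $v_l$ of $V$ as insertions. If $I$ consists of $n$ insertions $\hR$, then $\omega(z,I)$ is the differential $\omega_{n+1}$ of \eqref{eq:omega}. The only term of negative order is $\omega_1^{[-2]}(z)=dx/z$. The recursion kernel is that of the GUE:
\[
B(z_0,z)=\frac{dz_0\,dz}{(z_0-z)^2},\qquad
K(z_0,z)=\frac{\frac12\int_{1/z}^zB(z_0,\cdot)}{\omega_1^{[-2]}(z)-\omega_1^{[-2]}(1/z)} .
\]

The \emph{polar part} of a differential in one variable is the sum of its principal parts at $z=\pm1$, and its \emph{holomorphic part} is the remainder. Following \cite{BS17}, the \emph{blob} $\varphi_n^{[j]}$ is the holomorphic part of $\omega_n^{[j]}-\delta_{n,2}\delta_{j,0}B$ with respect to all variables.

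\begin{theorem}\label{thm:btr}
The differentials $\omega_n$ of $H$ satisfy the abstract loop equations \eqref{eq:lin} and \eqref{eq:quad}. For $j\geq0$, the only poles of $\omega_n^{[j]}-\delta_{n,2}\delta_{j,0}B$ in $|z_a|>\theta$ are at $z_a=\pm1$. For every list $I$ of insertions,
\begin{equation}\label{eq:btr}
\begin{split}
\omega^{[j]}(z_0,I)={}&\sum_{\pm}\Res_{z=\pm1}K(z_0,z)\Big(\omega^{[j-2]}(z,1/z,I)
+\sum_{\substack{I_1\sqcup I_2=I\\ j_1+j_2=j-2\\ j_1,j_2\geq0}}\omega^{[j_1]}(z,I_1)\,\omega^{[j_2]}(1/z,I_2)\Big)\\
&+\sum_{l\geq1}\cu{v_l,I}^{[j]}\,\frac{l\,dz_0}{z_0^{l+1}}\,dx_I ,
\end{split}
\end{equation}
where $B(z_0,z_a)$ is added on the right if $j=0$ and $I=(\hR(z_a))$. The blobs are
\begin{equation}\label{eq:blob}
\varphi_n^{[j]}=\sum_{l_1,\dots,l_n\geq1}c_{\mu,j}(l_1,\dots,l_n)\prod_{a=1}^n\frac{l_a\,dz_a}{z_a^{l_a+1}} .
\end{equation}
For Wigner matrices only the terms with $l_1+\dots+l_n\leq3j+4$ occur.
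\end{theorem}

\begin{proof}
Write $R(z)=Y(z)+X(x)$ with $X(x)=\frac12(Nx-V'(x))$, and set
\[
y(z,I)=\cu{Y(z),I}+\tfrac12\chi(x,I),\qquad e(x,I)=\cu{X(x),I}+\tfrac12\chi(x,I).
\]
Then $\omega(z,I)=(y+e)\,dx\,dx_I$. Call a function \emph{regular} if its coefficients in $\eps$ are holomorphic functions of $x\in\mathcal E$ away from the points $x_a$. The function $e$ is regular. We use the following lemma, which is proved below.

\begin{lemma}\label{lem:odd}
The function
\begin{equation}\label{eq:square}
\cu{Y(z),Y(z),I}+\sum_{I_1\sqcup I_2=I}y(z,I_1)\,y(z,I_2)
\end{equation}
is regular, and $y(1/z,I)=-y(z,I)$.
\end{lemma}

The second statement gives
\begin{equation}\label{eq:linear}
\omega(z,I)+\omega(1/z,I)=2e(x,I)\,dx\,dx_I,
\end{equation}
which is the linear loop equation. Applied with $Y(z)$ among the insertions, it also gives
\[
\cu{Y(z),Y(1/z'),I}=-\cu{Y(z),Y(z'),I}-\frac{\delta_{I,\emptyset}}{(x-x(z'))^2}.
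\]
The last term cancels the term $\chi$ in $\omega(z,1/z',I)$, so we may put $z'=z$. In the expression \eqref{eq:quad} the terms mixing $X$ and $Y$ cancel in pairs. After division by $dx^2dx_I$, what remains is
\[
\cu{X,X,I}+\sum_{I_1\sqcup I_2=I}e(x,I_1)\,e(x,I_2)
\]
minus the function \eqref{eq:square}. This is regular, and $dx^2$ has a double zero at $z=\pm1$. The quadratic loop equation follows.

Let $\eta(z)$ be $\omega^{[j]}(z,I)$, with $B(z,z_a)$ subtracted in the exceptional case. Since $B(z,z_a)+B(1/z,z_a)=dx\,dx_a/(x-x_a)^2$, equation \eqref{eq:linear} gives, for $j\geq0$,
\begin{equation}\label{eq:eta}
\eta(z)+\eta(1/z)=-\sum_{l\geq1}\cu{v_l,I}^{[j]}\,d(z^l+z^{-l})\,dx_I .
\end{equation}
The form $\eta$ has no pole at $z=z_a$. By \eqref{eq:eta} it has none at $z=1/z_a$ either. So by Theorem~\ref{thm:recursion} its only poles in $|z|>\theta$ are at $z=\pm1$.

Denote the bracket in \eqref{eq:btr} by $\mathcal R(z)$. By \eqref{eq:linear}, the sum $\omega^{[j]}(z,I)+\omega^{[j]}(1/z,I)$ vanishes at $z=\pm1$, and so does $\omega_1^{[-2]}$. The coefficient of $\eps^{j-2}$ in the quadratic loop equation therefore says that
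\[
\mathcal R(z)-\big(\omega_1^{[-2]}(z)-\omega_1^{[-2]}(1/z)\big)\,\omega^{[j]}(z,I)
\]
has a double zero at $z=\pm1$. The factor $\omega_1^{[-2]}(z)-\omega_1^{[-2]}(1/z)$ vanishes there to order exactly two. Hence $\eta$ has the same principal parts as
\[
\zeta(z)=\frac{\mathcal R(z)}{\omega_1^{[-2]}(z)-\omega_1^{[-2]}(1/z)},
\]
and its polar part is $\sum_\pm\Res_{z=\pm1}\frac{dz_0}{z_0-z}\,\zeta(z)$. The form $\zeta$ is odd under $z\mapsto1/z$, so we may replace $dz_0/(z_0-z)$ by its odd part $\frac12\int_{1/z}^zB(z_0,\cdot)$. This gives the first line of \eqref{eq:btr}.

Being odd, $\zeta$ has no residues at $\pm1$. The polar part of $\eta$ is thus a rational form with poles only at $\pm1$. Its sum with its pullback under $z\mapsto1/z$ has no poles on the sphere, and so vanishes. Consequently the holomorphic part of $\eta$ also satisfies \eqref{eq:eta}. Since it is holomorphic for $\theta<|z|\leq\infty$, it equals $-\sum_l\cu{v_l,I}^{[j]}d(z^{-l})\,dx_I$. This is the second line of \eqref{eq:btr}.

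Thus taking the holomorphic part in $z_a$ replaces the insertion $\hR(z_a)\,dx_a$ by $\sum_llv_lz_a^{-l-1}dz_a$. Doing this in each variable gives \eqref{eq:blob}. The last statement follows from Theorem~\ref{thm:potential}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
We follow the induction used for the one-matrix model in \cite{Eyn04}. We have
\[
Y^2=\hR^2-N(z-1/z)\hR+V'R-N^2+X^2 .
\]
By \eqref{eq:minus}, $\Q-[\Q]_-$ is regular. So \eqref{eq:loop} shows that
\[
\cu{Y(z)^2,I}+\sum_{\hR(z_a)\in I}\frac{\cu{R(z),I\setminus\hR(z_a)}}{(x-x_a)^2}
\]
is regular. Replacing $R$ by $Y$ in the sum changes it by a regular function. The result differs from \eqref{eq:square} only by products of two factors $\chi$, which are regular. This proves the first statement.

We prove the second by induction on the order $j$. The only term of negative order is $y^{[-2]}(z,\emptyset)=-\frac12(z-1/z)$, which is odd. For $j\geq0$, the coefficient of $\eps^{j-2}$ in \eqref{eq:square} is
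\[
-(z-1/z)\,y^{[j]}(z,I)+\cu{Y(z),Y(z),I}^{[j-2]}
+\sum_{\substack{I_1\sqcup I_2=I\\ j_1+j_2=j-2,\ j_1,j_2\geq0}}y^{[j_1]}(z,I_1)\,y^{[j_2]}(z,I_2).
\]
It is a function of $x$, hence invariant under $z\mapsto1/z$. The last sum is invariant by induction. Also by induction, the coefficient of $\eps^{j-2}$ in
\[
\cu{Y(z),Y(z'),I}+\frac{\delta_{I,\emptyset}}{2(x-x(z'))^2}
\]
is odd in $z$, and by symmetry in $z'$. So $\cu{Y(z),Y(z'),I}^{[j-2]}$ is invariant under inverting both variables, and the middle term is invariant as well. Therefore $(z-1/z)\,y^{[j]}(z,I)$ is invariant, and $y^{[j]}$ is odd.
\end{proof}

For the GUE, the coefficients of $\omega_n^{[j]}$ are expressed by the quasi-polynomials that count lattice points in the moduli space of curves \cite{Nor10,NS13}. Quasi-polynomiality persists for Wigner matrices.

\begin{corollary}
Let $H$ be a complex Wigner matrix, let $j\geq 0$ and $(n,j)\neq(2,0)$. For $l_1,\dots,l_n>3j+4$ of fixed parities, the coefficient of $N^{-j/2}$ in $\kappa(\tr T_{l_1}(H),\dots,\tr T_{l_n}(H))$ is $l_1\cdots l_n$ times a polynomial in $l_1^2,\dots,l_n^2$.
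\end{corollary}

\begin{proof}
Split $\omega_n^{[j]}$ into polar and holomorphic parts in each variable. By \eqref{eq:btr} and Lemma~\ref{lem:convergence}, the holomorphic part in $z_a$ contributes only to $l_a\leq3j+4$. The part that is polar in all variables is a finite sum of products of rational forms which are odd under $z\mapsto1/z$ and have poles only at $\pm1$. Such forms are spanned by the series $\sum_{l\geq1}(\pm1)^ll^{2m+1}z^{-l-1}dz$ with $m\geq0$.
\end{proof}

\end{document}
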